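\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\ord}[1]{\langle #1\rangle}
\begin{document}
\title{Cascade of vector Akhmediev breathers from initial modulations\\with incommensurate frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study modulation instability in the Manakov system when a plane wave is modulated, with small depth $\eps$, at several frequencies that need not be commensurate. For incommensurate frequencies the field is not periodic, and four-wave mixing produces infinitely many unstable sidebands. Under an explicit nonresonance condition, we prove that one series describes the solution with error $O(\eps)$, uniformly on the whole line, up to time $K\log(1/\eps)$ for any $K$. An exact finite-gap solution reduces the error to any power of $\eps$. The series resolves into recurrent Akhmediev breathers. It proves the criteria for their order that Dong, Wang and Liu derived formally for commensurate frequencies, and extends them to the incommensurate case. For almost every pair of input frequencies no mixing coefficient vanishes, so every unstable combination frequency gives rise to a breather. The number of excitations up to the scaled time $s$ then grows as $s\log s$, compared with linear growth for a periodic input. The results hold for any number of components, including the scalar equation.
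\end{abstract}
\maketitle

\section{Introduction}

A plane wave in a focusing medium amplifies weak long-wave modulations. This modulation instability (MI) occurs in optical fibers~\cite{Tai}, on deep water~\cite{BF}, and in condensates~\cite{Nguyen}. In the nonlinear Schr\"odinger equation (NLSE), an unstable sideband pair develops into an Akhmediev breather (AB)~\cite{AK}, and a periodic input produces a recurrent sequence of ABs. Grinevich and Santini computed this sequence to leading order, by matched asymptotic expansions~\cite{GS1} and, for finitely many unstable modes, by the finite-gap method~\cite{GS2}.

In the Manakov system~\cite{Manakov}, one frequency can carry two AB branches~\cite{LZ,Nondeg}, and unstable harmonics can be separated by stable gaps~\cite{Jumps}. Vector ABs have been observed in a fiber~\cite{Exp}, and their formation from slowly varying inputs has been described by asymptotic matching~\cite{Ling}. Recently Dong, Wang and Liu~\cite{DWL} modulated the two components at different commensurate frequencies. They found numerically that combination frequencies develop into ABs. By formal matching they predicted that a branch with gain $\gamma$, generated by mixing of order $p$, is excited near the times $(2N+1)(p/\gamma)\log(1/\eps)$, $N=0,1,\ldots$, where $\eps$ is the modulation depth.

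That description has no error estimate, assumes that the mixing coefficients do not vanish, and needs a new multi-AB solution whenever a branch recurs. It also requires a common spatial period, which two independently chosen frequencies generally lack. Without a period, the combination frequencies are dense in the instability band and there is no monodromy matrix. Mass and energy are infinite, so they do not extend the local solution of Ref.~\cite{Oh} through a breather. We know of no earlier description of AB recurrence in this situation, even for the NLSE.

Here we solve the problem on every time interval of length $K\log(1/\eps)$, for commensurate and incommensurate nonresonant frequencies alike. Theorem~1 gives one formula for all cycles, with an error bound, and its corollary gives their order. Theorem~2 shows that for almost all frequencies every unstable branch is excited, at the lowest order that mixing allows.

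The proof uses Baker--Akhiezer functions~\cite{Krichever}, theta-function solutions of the vector NLSE~\cite{EIE,Kalla}, and Schottky uniformization with small handles~\cite{BBEIM}, which has also served to parametrize small KdV and KP waves~\cite{BK,LYY}. The reduction of a theta series to a hypercube of dominant terms comes from Ref.~\cite{GS2}. Overcoming exponential error growth by a very accurate approximate solution is a device of Grenier~\cite{Grenier}. The new step is to build exact solutions that have precisely the combination frequencies of the input and match it to any order, with a bound that does not depend on that order.

\section{Vector ABs, MI and combination frequencies}

We consider $J\ge1$ components,
\begin{equation}
\ii q_{j,t}+q_{j,xx}+2\sum_{l=1}^J|q_l|^2q_j=0 ,
\end{equation}
on a plane wave with amplitudes $a_j>0$ and distinct real wavenumbers $b_j$. Writing $q_j=U_j\exp\{\ii b_jx+\ii(2\sum_la_l^2-b_j^2)t\}$ gives
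\begin{equation}
\ii U_{j,t}+U_{j,xx}+2\ii b_jU_{j,x}+2\sum_l\bigl(|U_l|^2-a_l^2\bigr)U_j=0 .
\label{eq:U}
\end{equation}
The input is
\begin{equation}
U_j(x,0)=a_j\Bigl[1+\eps\sum_{k=1}^dc_{jk}\cos\omega_kx\Bigr],
\label{eq:input}
\end{equation}
with distinct $\omega_k>0$ and real $c_{jk}$. Reference~\cite{DWL} treats $J=d=2$, $a_1=a_2$, $c_{jk}=\delta_{jk}$ and rational $\omega_2/\omega_1$.

Let $\Lambda$ be the set of combination frequencies $\kappa=\sum_km_k\omega_k$, $m_k\in\mathbb Z$. The mixing order $\ord\kappa$ is the least value of $\sum_k|m_k|$ among such representations. We work in the Wiener algebra $\mathcal A$ of sums $f=\sum_{\kappa\in\Lambda}f_\kappa e^{\ii\kappa x}$ with $\|f\|=\sum|f_\kappa|<\infty$. This norm controls both $\sup_{x\in\mathbb R}|f|$ and the whole physical spectrum. The linear part of Eq.~\eqref{eq:U} generates isometries of $\mathcal A$. Hence there is a unique local solution in $\mathcal A$, which continues as long as its norm is bounded~\cite{Oh}.

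Put $\mu(z)=z-\sum_ja_j^2/(z+b_j)$. A \emph{mode} $i$ is a pair $(u_i,v_i)$ with $\mu(u_i)=\mu(v_i)$ and $\kappa_i=u_i-v_i\in\Lambda\setminus\{0\}$. Thus $v_i$ is a root of $Q_{\kappa_i}$, where
\begin{equation}
Q_\kappa(v)=\Bigl[1+\sum_j\frac{a_j^2}{(v+b_j)(v+\kappa+b_j)}\Bigr]\prod_j(v+b_j)(v+\kappa+b_j)
\label{eq:Q}
\end{equation}
is monic of degree $2J$. The mode evolves as $e^{\eta_i}$ and has gain $\gamma_i$,
\begin{equation}
\eta_i=\ii\bigl[\kappa_ix+(u_i^2-v_i^2)t\bigr],\qquad \gamma_i=-2\kappa_i\operatorname{Im}v_i .
\end{equation}
Each mode has a reverse $-i=(v_i,u_i)$ and a conjugate $\bar i=(\bar v_i,\bar u_i)$, with $\eta_{-i}=-\eta_i$ and $\eta_{\bar i}=\bar\eta_i$. A \emph{branch} is a mode with $\kappa_i>0$ and $\gamma_i>0$; the root called $\chi_i$ in Ref.~\cite{DWL} is $\bar v_i$. The area of the triangle with vertices $u_i,v_i,-b_j$ shows that $|u_i+b_j||v_i+b_j|\ge|\gamma_i|/2$. Equation~\eqref{eq:Q} then gives $|\gamma_i|\le2\sum_ja_j^2$.

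We call the frequencies \emph{nonresonant} if
\begin{itemize}
\item[(N1)] no nonzero $\kappa\in\Lambda$ is a difference $b_j-b_l$, and each such $Q_\kappa$ has simple roots;
\item[(N2)] $Q_\kappa$ and $Q_{\kappa'}$ have no common root for distinct nonzero $\kappa,\kappa'\in\Lambda$.
\end{itemize}
No Diophantine bound is imposed. By (N1), each nonzero $\kappa$ carries $2J$ modes, and $\mu'(u_i)\ne\mu'(v_i)$. By (N2), two modes share a point only if they are equal or reverse.

Define $h_{i0}=1$ and
\begin{equation}
h_{ij}=\frac{v_i+b_j}{u_i+b_j},\qquad
A_{il}=\frac{(u_i-u_l)(v_i-v_l)}{(u_i-v_l)(v_i-u_l)} .
\end{equation}
For a finite set $\mathcal C$ of branches, the multi-AB solution~\cite{LZ,Kalla} is $U_j=a_jF_j/F_0$, with
\begin{equation}
F_j=\sum_{\bm n\in\{0,1\}^{\mathcal C\cup\bar{\mathcal C}}}\ \prod_i(h_{ij}Z_i)^{n_i}\prod_{i<l}A_{il}^{n_in_l},
\qquad Z_i\propto e^{\eta_i},\quad Z_{\bar i}=\bar Z_i .
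\label{eq:F}
\end{equation}
Here $i<l$ runs once over unordered pairs. For one branch, $F_0=1+Z_i+\bar Z_i+|Z_i|^2/\varrho_i^2$, where $\varrho_i=A_{i\bar i}^{-1/2}=\gamma_i/\sqrt{\gamma_i^2+\kappa_i^4}$. This is the fundamental AB, centered at the time when $|Z_i|=\varrho_i$.

The strength of the mixing is measured by the path sum of Ref.~\cite{DWL}, which we write as a recursion. With basis vectors $\bm e_0,\ldots,\bm e_J$, let
\begin{gather}
\bm r(z)=\bm e_0+\sum_j\frac{a_j\bm e_j}{z+b_j},\qquad
V_k=\frac12\sum_jc_{jk}a_j(\bm e_0\bm e_j^T+\bm e_j\bm e_0^T),\nonumber\\
C_0(\mu)=\mu\,\bm e_0\bm e_0^T+\sum_j\bigl[a_j(\bm e_0\bm e_j^T+\bm e_j\bm e_0^T)-b_j\bm e_j\bm e_j^T\bigr].
\end{gather}
Starting from $\bm Y_0=\bm r(z)$, set
\begin{equation}
\bigl[z+\kappa-C_0(\mu(z))\bigr]\bm Y_\kappa=\bm W_\kappa:={\sum_{k,\pm}}'V_k\bm Y_{\kappa\mp\omega_k},
\qquad S_i=\bm r(u_i)^T\bm W_{\kappa_i}\big|_{z=v_i}.
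\label{eq:S}
\end{equation}
The prime keeps the terms with $\ord{\kappa\mp\omega_k}=\ord\kappa-1$. By (N2), the matrices inverted in computing $S_i$ are nonsingular.

\section{Breather excitation for arbitrary frequency ratios and its order}

\subsection{One formula for all cycles}

Throughout, $L=\log(1/\eps)$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the frequencies be nonresonant. Each branch $i$ has an order $p_i$, which is an integer $\ge\ord{\kappa_i}$ or $\infty$, and, if $p_i<\infty$, a coefficient $B_i\ne0$. Neither depends on $\eps$. One has $p_i=\ord{\kappa_i}$ exactly when $S_i\ne0$, and then}
\begin{equation}
B_i=\frac{S_i}{\kappa_i[\mu'(v_i)-\mu'(u_i)]}.
\label{eq:B}
\end{equation}
\emph{Given $K>0$, let $\mathcal H$ be the finite set formed by the branches with $p_i<1+K\gamma_i$ and their conjugates. Put $p_{\bar i}=p_i$, $B_{\bar i}=\bar B_i$, and}
\begin{equation}
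\tau_j=\sum_{\bm n\in\mathbb Z^{\mathcal H}}\ \prod_i(B_i\eps^{p_i})^{n_i^2}\,(h_{ij}e^{\eta_i})^{n_i}\prod_{i<l}A_{il}^{n_in_l},\qquad j=0,\ldots,J .
\label{eq:tau}
\end{equation}
\emph{For all sufficiently small $\eps>0$, the solution of Eqs.~\eqref{eq:U} and \eqref{eq:input} exists for $0\le t\le KL$ and satisfies there}
\begin{equation}
\bigl\|U_j-a_j\tau_j/\tau_0\bigr\|\le C\eps .
\label{eq:main}
\end{equation}
\emph{For every $R$, the exact finite-gap solution $\tilde U$ constructed in Appendixes~\ref{app:exact} and \ref{app:match}, with a sufficiently large cutoff $M$, satisfies $\|U_j-\tilde U_j\|\le C\eps^R$ on the same interval for small $\eps$. The constants do not depend on $t$ or $\eps$.}
\medskip

The proof occupies Appendixes~\ref{app:exact}--\ref{app:error}. If $S_i=0$, then $p_i$ and $B_i$ are the exponent and coefficient of the first nonzero term of a power series defined in Appendix~\ref{app:match}. The theorem therefore also covers vanishing mixing coefficients.

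The series \eqref{eq:tau} differs from the multi-AB sum \eqref{eq:F} in that each $n_i$ runs over all integers. The successive cycles of branch $i$ are the transitions $0\to1\to2\to\cdots$ of the dominant value of $n_i$. A recurring branch needs no new solution.

\subsection{Criteria for excitation order}

For each branch with $p_i<\infty$, define the scaled times
\begin{equation}
s_{i,N}=(2N+1)\,p_i/\gamma_i,\qquad N=0,1,\ldots .
\label{eq:s}
\end{equation}
Only finitely many lie in a bounded interval, because the gains are bounded.

\medskip\noindent\textbf{Corollary.} \emph{Let the frequencies be nonresonant and fix $s>0$. Let $N_l$ count the times $s_{l,N}<s$, and let $\mathcal C$ be the set of branches with $s_{i,N_i}=s$. There is $\delta>0$ such that, for $|t-sL|\le\delta L$,}
\begin{equation}
\bigl\|U_j-a_j\Phi_jF_j/F_0\bigr\|=O(\eps^\delta),
\label{eq:local}
\end{equation}
\emph{where $F_j$ is given by Eq.~\eqref{eq:F} and, with products over branches $l$,}
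\begin{equation}
Z_i=\frac{(B_i\eps^{p_i})^{2N_i+1}}{\varrho_i^{2N_i}}\,e^{\eta_i}\prod_{l\ne i}(A_{il}A_{i\bar l})^{N_l},
\qquad
\Phi_j=\prod_l\bigl(h_{lj}/\bar h_{lj}\bigr)^{N_l}.
\label{eq:Z}
\end{equation}

If $\mathcal C$ is empty, the field is close to a plane wave with the accumulated phases $\Phi_j$. If $\mathcal C=\{i\}$, it is close to a single AB centered at
\begin{equation}
T_{i,N_i}=\frac1{\gamma_i}\Bigl[(2N_i+1)\log\frac{\varrho_i}{|B_i|\eps^{p_i}}-\sum_{l\ne i}N_l\log|A_{il}A_{i\bar l}|\Bigr].
\label{eq:T}
\end{equation}
The excitations thus occur in the order of the numbers \eqref{eq:s}, and no others occur. Coinciding numbers give a multi-AB, which Eq.~\eqref{eq:Z} determines without any choice of ordering. In particular, two branches with equal $p_i$ and equal gain stay within a bounded time of each other as $\eps\to0$.

For commensurate frequencies and $S_i\ne0$, Eq.~\eqref{eq:T} is the prediction of Ref.~\cite{DWL}, in whose notation $|G_i|=|B_i|/\varrho_i$ and $|\sigma_{il}|=|A_{il}A_{i\bar l}|$. Appendix~\ref{app:generic} shows that both sets of backgrounds and frequencies used there are nonresonant. As a further check, take $J=d=1$, $a_1=c_{11}=1$, $b_1=0$ and $1<\omega_1<2$. Then $B=-1/(2\omega_1^2)$ and $\gamma T_N=(2N+1)\log(2\omega_1^2\varrho/\eps)$, in agreement with Refs.~\cite{GS1,GS2}.

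\section{Breather excitation in the incommensurate regime}

Infinitely many branches are now available. Whether a given one is excited depends on a sum over mixing paths, whose terms might cancel. The next result, proved in Appendix~\ref{app:generic}, excludes this for almost all frequencies.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix the background, the $c_{jk}$ and the ratios $\omega_k/\omega_1$.}

(a) \emph{The frequencies are nonresonant for all but countably many $\omega_1$.}

(b) \emph{Suppose that the ratios with $k\ge2$ are algebraically independent, and that for each $k$ the $c_{jk}$ are nonnegative and not all zero. Then, for all but countably many $\omega_1$, every $S_i$ is nonzero. Every branch at $\kappa=\sum_km_k\omega_k$ then has $p_i=\sum_k|m_k|$.}
\medskip

For two modulations, (b) applies to every transcendental ratio, and hence to almost every pair $(\omega_1,\omega_2)$. Each branch at each unstable frequency $m_1\omega_1+m_2\omega_2$ then reaches the nonlinear stage, for the first time at
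\begin{equation}
t=\frac{|m_1|+|m_2|}{\gamma_i}\log\frac1\eps+O(1).
\end{equation}
The frequencies of these breathers are dense in the instability band.

This cascade changes the rate of excitations. Let $\mathcal N(s)$ count the pairs $(i,N)$ with $s_{i,N}\le s$. For commensurate frequencies there are finitely many branches, and $\mathcal N(s)=s\sum_i\gamma_i/(2p_i)+O(1)$. Under (b) with $d=2$, we have instead
\begin{equation}
\mathcal N(s)\sim\frac{\mathcal G}{\omega_1+\omega_2}\,s\log s\quad(s\to\infty),\qquad
\mathcal G=\int_0^\infty\sum_{\text{branches}}\gamma(\kappa)\,d\kappa .
\label{eq:count}
\end{equation}
Thus $\mathcal G$ is the total area under the MI gain curves; for the NLSE it equals $8a_1^3/3$.

To derive Eq.~\eqref{eq:count}, note that the gain curves are continuous and have bounded support (Appendix~\ref{app:generic}). For bounded $\kappa=m_1\omega_1+m_2\omega_2$ we have $\ord\kappa=|m_1|(\omega_1+\omega_2)/\omega_2+O(1)$. Since $m_1\omega_1$ is equidistributed modulo $\omega_2$, an interval $I$ contains asymptotically $2P|I|/(\omega_1+\omega_2)$ frequencies with $\ord\kappa\le P$. Approximating the gain curves from above and below by step functions, we find that the number of branches with $p_i\le s\gamma_i$ is $\mathcal N_1(s)\sim2\mathcal Gs/(\omega_1+\omega_2)$. Finally, $\mathcal N(s)=\sum_N\mathcal N_1\bigl(s/(2N+1)\bigr)$, and $\mathcal N_1$ vanishes near $s=0$. The sum of $1/(2N+1)$ supplies the factor $\frac12\log s$.

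\section{Conclusions}

We have described recurrent AB excitation from modulations with arbitrary nonresonant frequencies. One series gives the field and its spectrum through any fixed number of cycles, with a proved error bound. It establishes the criteria of Ref.~\cite{DWL} and removes their restrictions to periodic inputs and to nonzero mixing coefficients. For almost every pair of frequencies, the recurrence becomes a cascade through all unstable combination frequencies.

The results are asymptotic: $K$ is fixed as $\eps\to0$, and we have not computed how small $\eps$ must be. Resonant frequencies, equal carrier wavenumbers, and the limit $t\to\infty$ at fixed $\eps$ are not covered.

\appendix

\section{Exact finite-gap solutions}
\label{app:exact}

\subsection{Schottky data and theta identities}

Fix $M\ge1$. Let $\mathcal M$ contain one mode, with $\gamma_i\ge0$, from each pair $\{i,-i\}$ with $\ord{\kappa_i}\le M$. Surround the points $u_i,v_i$ by disjoint closed discs that avoid the points $-b_j$. For $\tilde u_i,\tilde v_i$ near $u_i,v_i$ and small $\lambda_i\ne0$, the maps defined by
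\[
\frac{g_iz-\tilde u_i}{g_iz-\tilde v_i}=\lambda_i\frac{z-\tilde u_i}{z-\tilde v_i}
\]
generate a Schottky group $\Gamma$. Let $\Gamma_i$ be generated by $g_i$. For $r=1,2$ and arguments outside the discs, put
\begin{align*}
\mathcal E_i(z)&=\prod_{g\in\Gamma/\Gamma_i}\frac{z-g\tilde u_i}{z-g\tilde v_i},&
\tilde A_{il}&=\prod_{g\in\Gamma_i\backslash\Gamma/\Gamma_l}\frac{(\tilde u_i-g\tilde u_l)(\tilde v_i-g\tilde v_l)}{(\tilde u_i-g\tilde v_l)(\tilde v_i-g\tilde u_l)},\\
k_{ir}&=\sum_{g\in\Gamma/\Gamma_i}\bigl[(g\tilde u_i)^r-(g\tilde v_i)^r\bigr],&
\xi_r(z)&=z^r+\sum_{g\ne1}\bigl[(gz)^r-(g\infty)^r\bigr],\\
\Pi(z,y)&={\prod_{g}}'\frac{(z-gy)(y-gz)}{(z-gz)(y-gy)},&
\mathcal L(z,\zeta)&=\frac1{\zeta-z}+\sum_{g\ne1}\Bigl[\frac1{\zeta-gz}-\frac1{\zeta-g\infty}\Bigr].
\end{align*}
In $\tilde A_{ii}$ the factor with $g=1$ is replaced by $\lambda_i$. The primed product takes one element from each pair $g,g^{-1}\ne1$.

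A reduced word of length $m$ maps the exterior of the discs to a set of diameter at most $(C\max|\lambda_i|)^m$. All these expressions therefore converge uniformly and are holomorphic in the parameters, also at $\lambda_i=0$. When $\lambda_i=0$, the words containing $g_i^{\pm1}$ are constant maps and drop out.

It is classical~\cite{Baker,BBEIM} that the $\log\mathcal E_i$ are the normalized Abelian integrals of the quotient surface, that $\log\tilde A_{il}$ is its period matrix, and that $E(z,y)=(z-y)\Pi(z,y)$ is its prime function. If $\alpha_i^2=\tilde A_{ii}$, its theta function is
\begin{equation}
\Theta(X)=\sum_{\bm n\in\mathbb Z^{\mathcal M}}\prod_i\alpha_i^{n_i^2}X_i^{n_i}\prod_{i<l}\tilde A_{il}^{n_in_l}=\Theta(1/X).
\end{equation}
Products and quotients of $X$ and $\mathcal E$ are taken componentwise. With
$\mathcal K(z,y)=\Theta\bigl(X\mathcal E(z)/\mathcal E(y)\bigr)/[E(z,y)\Theta(X)]$,
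Fay's trisecant identity~\cite{Fay} reads
\[
\det\bigl[\mathcal K(z_m,y_n)\bigr]_{m,n=1,2}
=\frac{E(z_1,z_2)E(y_2,y_1)}{\prod_{m,n}E(z_m,y_n)}\,
\frac{\Theta\bigl(X\mathcal E(z_1)\mathcal E(z_2)/[\mathcal E(y_1)\mathcal E(y_2)]\bigr)}{\Theta(X)} .
\]
It extends to $\lambda_i=0$ by continuity. Let $z_2\to y_2=\zeta$, and use $\partial_\zeta\log[E(z,\zeta)/E(y,\zeta)]=\mathcal L(z,\zeta)-\mathcal L(y,\zeta)$. The finite part is
\begin{equation}
\bigl[D_\zeta+\mathcal L(z,\zeta)-\mathcal L(y,\zeta)\bigr]\mathcal K(z,y)=-\mathcal K(z,\zeta)\mathcal K(\zeta,y),
\qquad D_\zeta=\sum_i(\log\mathcal E_i)'(\zeta)X_i\partial_{X_i}.
\label{eq:fay}
\end{equation}

Define $\partial_r=\sum_ik_{ir}X_i\partial_{X_i}$ and
\[
\phi(z)=\frac{\Theta(X\mathcal E(z))}{\Pi(z,\infty)\Theta(X)},\qquad
\phi^*(z)=\frac{\Theta(X/\mathcal E(z))}{\Pi(z,\infty)\Theta(X)} .
\]
As $\zeta\to\infty$,
\begin{gather*}
D_\zeta=\frac{\partial_1}{\zeta^2}+\frac{\partial_2}{\zeta^3}+\cdots,\qquad
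\mathcal L(z,\zeta)=\frac1\zeta+\frac{\xi_1(z)}{\zeta^2}+\frac{\xi_2(z)}{\zeta^3}+\cdots,\\
\phi(\zeta)=1-\frac{\partial_1\log\Theta}{\zeta}+\cdots,\qquad
\phi^*(\zeta)=1+\frac{\partial_1\log\Theta}{\zeta}+\cdots,\qquad \xi_1(\zeta)=\zeta+O(\zeta^{-1}).
\end{gather*}
The limits $\zeta\to\infty$ and $y\to\infty$ of Eq.~\eqref{eq:fay} give
\begin{align}
[\partial_1+\xi_1(z)-\xi_1(y)]\mathcal K(z,y)&=\phi(z)\phi^*(y),\label{eq:f1}\\
[D_\zeta+\mathcal L(z,\zeta)]\phi(z)&=-\mathcal K(z,\zeta)\phi(\zeta).\label{eq:f2}
\end{align}
The $1/z$ term of Eq.~\eqref{eq:f2} at $z=\infty$ is
\begin{equation}
\phi(\zeta)\phi^*(\zeta)=D_\zeta\partial_1\log\Theta+C_1(\zeta).
\label{eq:f3}
\end{equation}
Now put $\nabla_r=\partial_r+\xi_r(z)$. Solving Eq.~\eqref{eq:f1} for $\mathcal K(z,\zeta)$ in powers of $1/\zeta$ and using Eq.~\eqref{eq:f3} gives
\[
-\mathcal K(z,\zeta)\phi(\zeta)=\bigl[\zeta^{-1}+\zeta^{-2}\nabla_1+\zeta^{-3}(\nabla_1^2+2\partial_1^2\log\Theta+C_2)+\cdots\bigr]\phi(z).
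\]
The $\zeta^{-3}$ term of Eq.~\eqref{eq:f2} is therefore the usual equation of the Baker--Akhiezer function~\cite{Krichever,Kalla},
\begin{equation}
\nabla_2\phi=(\nabla_1^2+2\partial_1^2\log\Theta+C_2)\phi .
\label{eq:f4}
\end{equation}
The constants $C_1(\zeta)$ and $C_2$ are independent of $X$ and holomorphic in the parameters. Replacing $X$ by $1/X$ gives the same equation for $\phi^*$ with $\partial_r\to-\partial_r$.

\subsection{Solutions with prescribed frequencies}

For complex $(\alpha,\rho)$ near $(0,a)$, we determine $\lambda_i,\tilde u_i,\tilde v_i$ and points $\zeta_j$ from
\begin{equation}
\tilde A_{ii}=\alpha_i^2,\qquad \xi_1(\zeta_j)=-b_j,\qquad k_{i1}=\kappa_i,\qquad
k_{i1}+\sum_j\rho_j^2(\log\mathcal E_i)'(\zeta_j)=0 .
\label{eq:constraints}
\end{equation}
Since $\tilde A_{ii}=\lambda_i[1+O(\lambda)]$, the first equations give $\lambda=0$ at $\alpha=0$. For $\rho=a$ the others then become $\zeta_j=-b_j$, $\tilde u_i-\tilde v_i=\kappa_i$ and $\mu(\tilde u_i)=\mu(\tilde v_i)$. The Jacobian is block triangular, and it is invertible because $\mu'(u_i)\ne\mu'(v_i)$. There is thus a unique nearby solution, holomorphic in $\alpha_i^2$ and $\rho_j$.

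Set $X_i=\exp[\ii(\kappa_ix+k_{i2}t)]$, so that $\partial_1=-\ii\partial_x$ and $\partial_2=-\ii\partial_t$, and define
\begin{equation}
\tilde U_j=\rho_je^{\ii\varphi_jt}\phi^*(\zeta_j),\qquad
\tilde V_j=\rho_je^{-\ii\varphi_jt}\phi(\zeta_j)=\tilde U_j(-x,-t).
\label{eq:exact}
\end{equation}
The last constraint says that $\sum_j\rho_j^2D_{\zeta_j}=-\partial_1$. Hence Eq.~\eqref{eq:f3} gives $\sum_j\tilde U_j\tilde V_j=\partial_x^2\log\Theta+\text{const}$. By Eq.~\eqref{eq:f4} for $\phi^*$, the field $\tilde U_j$ solves Eq.~\eqref{eq:U} with $|U_l|^2$ replaced by $\tilde U_l\tilde V_l$, for a suitable constant $\varphi_j$. This constant is holomorphic in $\alpha_i^2$ and $\rho_j$ and vanishes at $(0,a)$.

Replacing a mode in $\mathcal M$ by its reverse only changes the sign of the summation index $n_i$. We may therefore write $\alpha_{-i}=\alpha_i$.

\section{Initial coefficients of the modes}
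\label{app:match}

\subsection{Matching the input to order $M$}

For small $\alpha$, $\tilde U_j(x,0)$ is a holomorphic function of $(\alpha,\rho)$ with values in $\mathcal A$. Let $\Psi(\alpha,\rho)$ list its Fourier coefficients with $\ord\kappa\le M$. Up to quadratic terms in $(\alpha,\rho-a)$,
\[
\tilde U_j(x,0)=\rho_j+a_j\sum_{i\in\mathcal M}\alpha_i\kappa_i\Bigl[\frac{e^{-\ii\kappa_ix}}{v_i+b_j}-\frac{e^{\ii\kappa_ix}}{v_i+\kappa_i+b_j}\Bigr].
\]
The differential of $\Psi$ is block diagonal. Up to row factors, the block for $\pm\kappa$ is the Cauchy matrix formed from the $2J$ roots of $Q_\kappa$ and the $2J$ points $-b_j$, $-b_j-\kappa$. It is invertible by (N1). So there are unique holomorphic functions $\alpha(\eps)$, $\rho(\eps)$, equal to $0$, $a$ at $\eps=0$, for which $\Psi$ lists the coefficients of the input \eqref{eq:input}. The equation at $\kappa=0$ gives $\rho=a+O(\eps^2)$. Consequently $\tilde u_i,\tilde v_i,\zeta_j,\tilde A_{il},k_{i2},\Pi$ and $\varphi_j$ differ from their values at $\eps=0$ by $O(\eps^2)$.

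The series $\Theta$ has the following property, which passes to products and reciprocals. Each Taylor monomial in the coefficient of $e^{\ii\kappa x}$ is divisible by a product $\alpha_{i_1}\cdots\alpha_{i_m}$ with $\pm\kappa_{i_1}\pm\cdots\pm\kappa_{i_m}=\kappa$.

We claim that $\alpha_i=O(\eps^{\min(\ord{\kappa_i},r)})$ for every $r\ge1$. This is clear for $r=1$. Assume it for $r$, and consider a nonlinear monomial at a frequency with $\ord\kappa>r$. If all factors of its dividing product have $\ord{\kappa_i}\le r$, the monomial is $O(\eps^{\ord\kappa})$. Otherwise it contains a factor $O(\eps^r)$ and a further factor $O(\eps)$. In both cases it is $O(\eps^{r+1})$. The input has no component at $\pm\kappa$, so inverting the Cauchy block proves the claim for $r+1$.

Thus $\alpha_i=O(\eps^{\ord{\kappa_i}})$, and the coefficient of $e^{\ii\kappa x}$ in each theta quotient is $O(\eps^{\ord\kappa})$. The Taylor coefficients of $\tilde U_j(x,0)$ up to order $\eps^M$ therefore contain only matched frequencies, and
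\begin{equation}
\|\tilde U_j(\cdot,0)-U_j(\cdot,0)\|=O(\eps^{M+1}).
\label{eq:initial}
\end{equation}

\emph{Reality.} Define $\alpha^*$ by $\alpha^*_{\bar i}=\bar\alpha_i$. Conjugating all Schottky data and using uniqueness in Eq.~\eqref{eq:constraints} gives
\[
\overline{\tilde U_j(x,t;\alpha,\rho)}=\tilde U_j(-x,-t;\alpha^*,\bar\rho).
\]
Hence $\Psi(\alpha^*,\bar\rho)=\overline{\Psi(\alpha,\rho)}$. For real $\eps$ the input has real Fourier coefficients, so uniqueness gives $\alpha^*=\alpha$ and $\bar\rho=\rho$. Then $\tilde V_j=\overline{\tilde U_j}$, and $\tilde U$ solves Eq.~\eqref{eq:U} exactly wherever $\Theta\ne0$.

\emph{Independence of the cutoff.} Let $M'>M$. The solution with cutoff $M$ belongs to the family with cutoff $M'$, with the additional $\alpha_i$ equal to zero. By Eq.~\eqref{eq:initial}, it satisfies the larger matching system up to $O(\eps^{M+1})$. Since $\Psi$ is locally invertible, the two sets of parameters agree up to $O(\eps^{M+1})$. The Taylor coefficients of $\alpha_i(\eps)$ therefore stabilize as $M\to\infty$ and define a formal series. Its first nonzero term is, by definition, $B_i\eps^{p_i}$, and $p_i=\infty$ if there is none. Reality gives $B_{\bar i}=\bar B_i$.

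\subsection{Contribution of the shortest mixing paths}

Fix $z\ne-b_j$ outside the discs. At $t=0$, let $\bm Y=\phi(z)\bm e_0+\sum_j\rho_j\mathcal K(z,\zeta_j)\bm e_j$. Use Eq.~\eqref{eq:f1} at $y=\zeta_j$, and sum Eq.~\eqref{eq:f2} at $\zeta=\zeta_j$ with weights $\rho_j^2$. This gives the Lax equation
\[
[\partial_1+\xi_1(z)]Y^{(0)}=\tilde\mu Y^{(0)}+\sum_j\tilde V_jY^{(j)},\qquad
[\partial_1+\xi_1(z)]Y^{(j)}=\tilde U_jY^{(0)}-b_jY^{(j)}.
\]
Here $\tilde\mu=\xi_1(z)+\sum_j\rho_j^2\mathcal L(z,\zeta_j)=\mu(z)+O(\eps^2)$ is independent of $x$.

Let $\bm Y_\kappa$ be the coefficient of $\eps^{\ord\kappa}e^{\ii\kappa x}$ in $\bm Y$, for $\ord\kappa\le M$. No lower power of $\eps$ occurs at this frequency. By Eq.~\eqref{eq:initial}, these coefficients obey the recursion \eqref{eq:S}, with $\bm Y_0=\bm r(z)$. Since $\bm r(w)^T[w-C_0(\mu(z))]=[\mu(w)-\mu(z)]\bm e_0^T$,
\begin{equation}
Y_\kappa^{(0)}=\frac{\bm r(z+\kappa)^T\bm W_\kappa}{\mu(z+\kappa)-\mu(z)} .
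\label{eq:Y1}
\end{equation}
On the other hand, let $\alpha_l^0$ be the coefficient of $\eps^{\ord{\kappa_l}}$ in $\alpha_l$. Expanding the theta quotient $\phi(z)$ gives
\begin{equation}
Y_\kappa^{(0)}=-\sum_{l:\,\kappa_l=\kappa}\frac{\kappa\,\alpha_l^0}{z-v_l}+P(z),
\label{eq:Y2}
\end{equation}
where $P$ is a polynomial in the ratios $(z-u_l)/(z-v_l)$ of modes with $\ord{\kappa_l}<\ord\kappa$. Both expressions are rational in $z$. By (N2), $P$ and $\bm W_\kappa$ are regular at $z=v_i$ when $\kappa_i=\kappa$. Equating the residues there gives $-\kappa_i\alpha_i^0=S_i/[\mu'(u_i)-\mu'(v_i)]$. This proves Eq.~\eqref{eq:B} and the criterion for $p_i=\ord{\kappa_i}$.

\section{Excitation times and error estimates}
\label{app:error}

\subsection{A lower bound for the multi-AB denominator}

For a finite set $\mathcal C$ of branches, consider the functions $y_i(x)=e^{-\ii v_ix}+Z_i'e^{-\ii u_ix}$ in $L^2(0,\infty)$. Expand their Gram determinant by multilinearity. Each term is a Cauchy determinant with entries $1/[\ii(z_i-\bar z_l')]$, where $z_i,z_i'\in\{v_i,u_i\}$. In Cauchy's product formula, replacing $v_i$ by $u_i$ in one row or column gives a nonzero one-body factor. Each pair of replacements gives an additional factor $A_{il}$, $A_{\bar i\bar l}$ or $A_{i\bar l}$. The Gram determinant is therefore a positive constant times $F_0$, with $Z_i$ a fixed nonzero multiple of $Z_i'$.

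The exponentials are linearly independent. On their span, the $L^2$ norm is equivalent to the norm that makes them orthonormal, and in that norm the $y_i$ are orthogonal. Hence
\begin{equation}
F_0\ge c\,\Delta,\qquad \Delta=\prod_{i\in\mathcal C}(1+|Z_i|^2),
\end{equation}
with $c>0$ independent of the $Z_i$. As the complex prefactors of $Z_i\propto e^{\ii\kappa_ix}$ vary, the functions $F_0/\Delta$ stay in a bounded subset of a finite-dimensional subspace of $\mathcal A$. The closure of this subset is compact and, by Wiener's lemma, consists of invertible elements. Thus, uniformly in the prefactors,
\begin{equation}
\|1/F_0\|\le C/\Delta,\qquad \|F_j\|\le C\Delta .
\label{eq:wiener}
\end{equation}

\subsection{Dominant terms}

Let $t=sL$ with $0\le s\le K$, and take $M\ge1+2K\sum_ja_j^2$. For $\bm n\in\mathbb Z^{\mathcal H}$, put
\[
w_{\bm n}=\eps^{\sum_i(p_in_i^2-s\gamma_in_i)},\qquad W=\max_{\bm n}w_{\bm n}.
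\]
Let $N_i=\lfloor s\gamma_i/(2p_i)\rfloor$. These integers are bounded, and $N_{\bar i}=N_i$. Completing the square shows that $w_{\bm n}\le\eps^{D}W$, where $D$ is the squared Euclidean distance from $\bm n$ to the set $\bm N+\{0,1\}^{\mathcal H}$. We call this set the cube, and regard it also as a subset of $\mathbb Z^{\mathcal M}$.

Write $\Theta_0=\Theta(X)$ and $\Theta_j=\Theta(X/\mathcal E(\zeta_j))$. The parameters satisfy
\begin{align*}
\alpha_i&=B_i\eps^{p_i}[1+O(\eps)] &&(i\in\mathcal H),\\
|\alpha_i|e^{\gamma_it}&=O(\eps) &&(i\in\mathcal M\setminus\mathcal H),\\
X_i&=e^{\eta_i}[1+O(\eps^2L)] &&(i\in\mathcal M).
\end{align*}
The last bracket does not depend on $x$, because the constraint $k_{i1}=\kappa_i$ is exact. This is what makes the estimates uniform on the line.

A term of $\Theta_j$ or $\tau_j$ at squared distance $D$ from the cube has norm at most $C^{1+|\bm n|^2}\eps^DW$, and $|\bm n|^2\le C+2D$. The terms outside the cube therefore add up to $O(\eps W)$. On the cube, the terms of $\Theta_j$ and $\tau_j$ agree up to factors $1+O(\eps)$.

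Next, $(N+n)^2=N^2+(2N+1)n$ for $n\in\{0,1\}$. The sum of $\tau_j$ over the cube is thus $c_{\bm N}\Phi_jF_j$, with $\Phi_0=1$. Here $\mathcal C$ comprises all branches in $\mathcal H$, the quantities $Z_i$ and $\Phi_j$ are given by Eq.~\eqref{eq:Z}, and $c_{\bm N}$ is the term $\bm n=\bm N$ of $\tau_0$. That term is independent of $x$. The cube contains a maximizer of $w_{\bm n}$, so $|c_{\bm N}|\Delta$ is comparable to $W$. By Eq.~\eqref{eq:wiener} and a Neumann series, $\Theta_0$ and $\tau_0$ are invertible in $\mathcal A$ for small $\eps$, with inverses of norm $O(1/W)$. We conclude that
\begin{equation}
\|\tilde U_j-a_j\tau_j/\tau_0\|\le C_M\eps,\qquad \sum_j\|a_j\tau_j/\tau_0\|\le C_K,
\label{eq:approx}
\end{equation}
for $0\le t\le KL$ and $\eps\le\eps_0(M)$. The constant $C_K$ does not depend on $M$, because $\tau_j$ does not.

\subsection{Proof of Theorem 1 and of the corollary}

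Use the norm $\sum_j\|U_j\|$ for vectors. By Eq.~\eqref{eq:approx}, $\|\tilde U\|\le C_K+1$ when $\eps$ is small enough, depending on $M$. The series for $\Theta_j$ can be differentiated term by term, so $\tilde U$ is a solution in $\mathcal A$ on $[0,KL]$.

Let $c_K$ be a Lipschitz constant of the nonlinear term of Eq.~\eqref{eq:U} on the ball of radius $C_K+2$. It is independent of $M$. As long as $\|U-\tilde U\|\le1$, Duhamel's formula, Gronwall's inequality and Eq.~\eqref{eq:initial} give
\[
\|U-\tilde U\|\le C_M\eps^{M+1}e^{c_Kt}\le C_M\eps^{M+1-c_KK}.
\]
Given $R\ge1$, choose $M\ge R+c_KK$ and then $\eps$ small. The right side is $O(\eps^R)$ and stays below $1$. Hence $U$ exists up to $t=KL$, and $\|U-\tilde U\|=O(\eps^R)$. Together with Eq.~\eqref{eq:approx}, this proves Theorem~1.

For the corollary, take $K>s$, and let $N_i$ and $\mathcal C$ be as in its statement. Passing from $n$ to $n+1$ changes $p_in^2-s\gamma_in$ by $(2n+1)p_i-s\gamma_i$. The maximizers of $w_{\bm n}$ at $t=sL$ therefore form exactly the box $\bm N+\{0,1\}^{\mathcal C\cup\bar{\mathcal C}}$. Only finitely many other terms lie in the cubes for $0\le t\le KL$. By continuity of the exponents, each of them is $O(\eps^\delta W)$ for $|t-sL|\le\delta L$, if $\delta<1$ is small. Summing over the box as above and applying Eq.~\eqref{eq:wiener} gives Eq.~\eqref{eq:local}.

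\section{Nonresonance and nonvanishing of the mixing coefficients}
\label{app:generic}

\subsection{Proof of Theorem 2}

As $|\kappa|\to\infty$, $\kappa^{-J}Q_\kappa(v)\to\prod_j(v+b_j)$, and $Q_\kappa(v-\kappa)=Q_{-\kappa}(v)$. So for large $|\kappa|$ there is exactly one root near each of the points $-b_j$ and $-b_j-\kappa$. These roots are simple and, since $Q_\kappa$ is real, they are real. The instability band is therefore bounded, and the discriminant of $Q_\kappa$ is a nonzero polynomial in $\kappa$. Thus (N1) excludes only countably many $\omega_1$.

Now fix a nonzero combination $\kappa$ and let $\omega_1\to0$ with the ratios fixed. The roots of $Q_\kappa$ tend to the zeros of $\mu'$. These are nonreal, since $\mu'>0$ on the real axis. Near such a zero $z_0$, write $\mu(z)-\mu(z_0)\sim C_*(z-z_0)^\nu$ with $\nu\ge2$. For $v=z_0+\kappa y$ and fixed real $\theta$,
\begin{equation}
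\frac{\mu(v+\theta\kappa)-\mu(v)}{C_*\kappa^\nu}\to P_\theta(y)=(y+\theta)^\nu-y^\nu ,
\label{eq:scaling}
\end{equation}
locally uniformly in $y$. The polynomial $P_1$ has $\nu-1$ simple roots, all algebraic and all on the line $\operatorname{Re}y=-1/2$. By Hurwitz's theorem they account for all roots of $Q_\kappa$ near $z_0$.

On that line, $|y+\theta|=|y|$ only for $\theta\in\{0,1\}$. So $P_\theta(y)\ne0$ for every other real $\theta$. For $\theta=\kappa'/\kappa$, this shows that $Q_\kappa$ and $Q_{\kappa'}$ have no common root when $\omega_1$ is small. Their resultant is then a nonzero polynomial in $\omega_1$. There are countably many pairs $\kappa,\kappa'$, which proves (a).

For (b), let $\kappa=\sum_km_k\omega_k$ and $p=\sum_k|m_k|$. The shortest paths from $0$ to $\kappa$ are the orderings of the steps $\operatorname{sgn}(m_k)\omega_k$, each taken $|m_k|$ times. Denote the intermediate points of a path by $\theta_1\kappa,\ldots,\theta_{p-1}\kappa$. Direct multiplication verifies that
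\[
[w-C_0(\mu(z))]^{-1}=\frac{\bm r(w)\bm r(w)^T}{\mu(w)-\mu(z)}+\sum_j\frac{\bm e_j\bm e_j^T}{w+b_j}.
\]
As $\omega_1\to0$ the first term dominates. For the root $v_i=z_0+\kappa[y+o(1)]$, Eq.~\eqref{eq:scaling} gives
\begin{equation}
(C_*\kappa^\nu)^{p-1}S_i\to H\prod_k\Bigl(\sum_j\frac{c_{jk}a_j^2}{z_0+b_j}\Bigr)^{|m_k|},\qquad
H=\sum_{\text{paths}}\prod_{r=1}^{p-1}\frac1{P_{\theta_r}(y)} .
\end{equation}
Each sum over $j$ has nonzero imaginary part, because $z_0$ is nonreal and the $c_{jk}$ are nonnegative and not all zero.

The factor $H$ is a rational function of the frequency ratios with algebraic coefficients. Evaluate it formally at $\omega_k=\operatorname{sgn}m_k$ for all $k$ with $m_k\ne0$. Every path then has $\theta_r=r/p$, so all terms are equal, finite and nonzero. Hence $H$ is not the zero function, and it cannot vanish at algebraically independent ratios.

It follows that $S_i\ne0$ for all $2J$ roots when $\omega_1$ is small. The product of these $2J$ numbers is symmetric in the roots, and so is a nonzero rational function of $\omega_1$. It has finitely many zeros. Taking the union over $\kappa$ proves (b).

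\subsection{The two examples of Ref.~\cite{DWL}}

In both examples $a_1=a_2=a$, $b_1=-b_2=\beta$ and $\Lambda=\omega_0\mathbb Z$. Nonresonance is invariant under a common rescaling. After multiplication by $10$, the parameters are $(a,\beta,\omega_0)=(13,3,7)$ and $(15,8,5)$.

The roots of $Q_\kappa$ satisfy $(v+\kappa/2)^2=\beta^2+\kappa^2/4-a^2\pm(a^4-4a^2\beta^2+\beta^2\kappa^2)^{1/2}$. So (N1) can fail only if $\kappa^2$ equals $4\beta^2$, $4\beta^2+8a^2$ or $4a^2-a^4/\beta^2$. In neither example is any of these an integer multiple of $\omega_0^2$.

If (N2) failed, then for some $\mu$ the three roots of $z^3-\mu z^2-(\beta^2+2a^2)z+\mu\beta^2$ would differ by multiples of $\omega_0$. Subtract their mean $\mu/3$, and let $E_2,E_3$ be the elementary symmetric functions of the resulting numbers, which lie in $\frac13\omega_0\mathbb Z$. Vieta's formulas give $\mu^2=-3(\beta^2+2a^2+E_2)$ and $9E_3=-2\mu(4\beta^2-a^2+E_2)$. Hence
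\[
27E_3^2=-4(\beta^2+2a^2+E_2)(4\beta^2-a^2+E_2)^2 .
\]
With respect to the prime $\omega_0$, the valuation of $E_2$ is at least $2$, and that of the left side is at least $6$. The pair $(\beta^2+2a^2,\,4\beta^2-a^2)$ equals $(347,-133)$ in the first example and $(514,31)$ in the second. The right side therefore has valuation $2$ and $0$, respectively, which is a contradiction. Both examples are nonresonant.

\begin{thebibliography}{99}
\bibitem{Tai} K. Tai, A. Hasegawa, and A. Tomita, Phys. Rev. Lett. \textbf{56}, 135 (1986).
\bibitem{BF} T. B. Benjamin and J. E. Feir, J. Fluid Mech. \textbf{27}, 417 (1967).
\bibitem{Nguyen} J. H. V. Nguyen, D. Luo, and R. G. Hulet, Science \textbf{356}, 422 (2017).
\bibitem{AK} N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986).
\bibitem{GS1} P. G. Grinevich and P. M. Santini, Phys. Lett. A \textbf{382}, 973 (2018).
\bibitem{GS2} P. G. Grinevich and P. M. Santini, Russ. Math. Surv. \textbf{74}, 211 (2019), arXiv:1810.09247.
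\bibitem{Manakov} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{LZ} L. Ling and L.-C. Zhao, Commun. Nonlinear Sci. Numer. Simul. \textbf{72}, 449 (2019).
\bibitem{Nondeg} C. Liu, S.-C. Chen, X. Yao, and N. Akhmediev, arXiv:2203.03998.
\bibitem{Jumps} S.-C. Chen, C. Liu, and N. Akhmediev, arXiv:2304.05798.
\bibitem{Exp} C. Liu, L. Li, S.-C. Chen, X. Yao, W.-L. Yang, and N. Akhmediev, arXiv:2503.08513.
\bibitem{Ling} L. Ling, B. A. Malomed, Y.-H. Qin, J.-P. Yang, H.-J. Yin, and L.-C. Zhao, arXiv:2610.26436.
\bibitem{DWL} M. Dong, L. Wang, and C. Liu, Recurrent excitations of vector Akhmediev breathers from initial modulations with unequal frequencies, arXiv:2611.41154.
\bibitem{Oh} T. Oh, On nonlinear Schr\"odinger equations with almost periodic initial data, arXiv:1405.7330.
\bibitem{Krichever} I. M. Krichever, Russ. Math. Surv. \textbf{32}(6), 185 (1977).
\bibitem{EIE} J. N. Elgin, V. Z. Enolskii, and A. R. Its, Physica D \textbf{225}, 127 (2007).
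\bibitem{Kalla} C. Kalla, arXiv:1104.2568 and arXiv:1106.0154.
\bibitem{BBEIM} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its, and V. B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations} (Springer, Berlin, 1994), Chap.~5.
\bibitem{BK} A. I. Bobenko and S. B. Kuksin, Phys. Lett. A \textbf{161}, 274 (1991).
\bibitem{LYY} H. Liu, Z. You, and X. Yuan, arXiv:2608.20721.
\bibitem{Grenier} E. Grenier, Commun. Pure Appl. Math. \textbf{53}, 1067 (2000).
\bibitem{Baker} H. F. Baker, \emph{Abel's Theorem and the Allied Theory} (Cambridge University Press, Cambridge, 1897), Chap.~XII.
\bibitem{Fay} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Mathematics Vol.~352 (Springer, Berlin, 1973), Chap.~II.
\end{thebibliography}
\end{document}
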